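\documentclass[aps,pra,amsmath,amssymb]{revtex4-2}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\fB}{\mathfrak B}
\newcommand{\MM}{\mathbb M_2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\oi}{\omega_\infty}
\newcommand{\tw}{\tilde\omega}
\newcommand{\ea}{\mathsf a}
\newcommand{\eb}{\mathsf b}
\newcommand{\ec}{\mathsf c}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\pf}[1]{\medskip\noindent{\it #1.}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Maximal Multipartite Entanglement from Every Initial State in a
Nonintegrable Kicked Ising Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Meyer--Wallach entanglement $Q$ of an Ising chain kicked by a
uniform tilted field. At the self-dual couplings, and for all but countably many
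tilt angles, we prove that the time average of $Q$ tends to its maximum as the
length and the averaging time grow. The convergence is uniform in the initial
state and holds in either order of limits, so it includes every Floquet
eigenstate. Nearly maximal entanglement persists in an open set of couplings
away from self-duality, whereas at the integrable point some states never become
entangled. We also prove that in a long chain every product state relaxes
locally to infinite temperature at almost all times and places. For uniform
product states all concurrences vanish exactly at almost all times. The proofs
rest on a Kramers--Wannier duality between neighbouring light rays.
\end{abstract}

\maketitle

\section{Introduction}

Whether nonintegrability favours entanglement in a many-body system depends on
the kind of entanglement that is meant. Lakshminarayan and Subrahmanyam
\cite{LS} examined the question in an Ising chain kicked by a tilted magnetic
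field \cite{Prosen}. They solved the transverse case exactly. For a tilted field
they found numerically, in short chains started from the vacuum (all spins
down), that time averaged multipartite entanglement can be enhanced while
two-body entanglement nearly disappears.

Exact results for a tilted field came later, at the self-dual couplings
\cite{Akila,BKP18}. The closest to ours are those of Bertini, Kos and Prosen
\cite{BKP19}, who computed all block entropies for two special families of
product states. From numerical evidence they conjectured the same leading
behaviour for every product state when the chain is nonintegrable. To our
knowledge, later exact treatments of this quench either keep a solvability
condition on the initial state \cite{Piroli,Pathak,Review} or use random gates
\cite{Foligno}. The vacuum belongs to the families of Ref.~\cite{BKP19} only at
points where the chain reduces to free fermions.

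Relaxation of large classes of states, without any randomness, has been proved
for Clifford dynamics, which maps Pauli strings to Pauli strings
\cite{Gutschow,KR,FK}. All eigenstates have been shown to be thermal in
specially designed Clifford circuits \cite{Tsuji}. These proofs follow the
orbits of single Pauli strings, and they do not apply at a generic tilt.

We use the following measures for a pure state $\psi$ of $L$ spins.

\begin{description}
\item[1. The $Q$ measure] If $\mathbf r_n$ is the Bloch vector of spin $n$, then
\cite{MW,Brennen}
\begin{equation}
Q(\psi)=1-\frac1L\sum_{n=1}^L|\mathbf r_n|^2 .
\end{equation}
It is $0$ for product states, and $1$ when each spin is maximally entangled with
the rest.
\item[2. Concurrence and residual tangle] The concurrence $C_{n,n'}$ of two
spins vanishes exactly when their joint state is separable \cite{Wootters}. The
residual tangle $1-|\mathbf r_n|^2-\sum_{n'\ne n}C_{n,n'}^2$ lies in $[0,1]$
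\cite{CKW,OV}. It measures the entanglement of spin $n$ that is not held in
pairs.
\end{description}

In this paper we prove the two numerical findings of Ref.~\cite{LS}, in their
extreme form, for the self-dual chain with a generic tilt. The time averaged $Q$
tends to $1$, and it does so from \emph{every} initial state, entangled or not.
For the vacuum, and any other uniform product state, all concurrences vanish at
almost all times. We also obtain the saturation value of the block entropies
conjectured in Ref.~\cite{BKP19}, for every product state, at almost all times
and places. The chain is translation invariant and is not a Clifford circuit,
and no disorder average is taken.

Our method is to restrict the states that are invariant under both space and
time translations. This strategy is borrowed from measure rigidity in ergodic
theory \cite{Rudolph}. The use of anticommutation to exclude invariant states
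goes back at least to Ref.~\cite{NST}.

\section{The self-dual kicked Ising model}

On a ring of $L$ spins, with $S^a=\sigma^a/2$, one period of the evolution is
\begin{equation}
U=\exp\Big(-iJ\sum_nS^x_nS^x_{n+1}\Big)
\exp\Big(-iB\sum_n(\cos\theta\,S^x_n+\sin\theta\,S^z_n)\Big).
\end{equation}
We work on the self-dual curve, and define an angle $\phi\in[0,\pi]$ on it:
\begin{equation}
J=\pi,\qquad \cos B=-\cot^2\theta,\qquad \sin(\phi/2)=\cot\theta ,
\end{equation}
where $\pi/4\le\theta\le\pi/2$ and $\pi/2\le B\le\pi$. The kick on one spin then
equals $e^{-i\phi\sigma^x/4}e^{-i\pi\sigma^z/4}e^{-i\phi\sigma^x/4}$. Thus $U$
is equivalent to the model of Ref.~\cite{BKP19} with longitudinal field
$\phi/2$. We call the tilt \emph{generic} if $\phi/\pi$ is irrational, which
excludes only countably many $\theta$. An example is $\theta=\pi/3$, for which
$\cos B=-1/3$ and $\cos\phi=1/3$. It is generic because the only rational
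cosines of rational multiples of $\pi$ are $0,\pm\frac12,\pm1$.

Define the Heisenberg operators
\begin{equation}
X(n,t)=U^{-t}\sigma^x_nU^t,\qquad Y(n,t)=iX(n,t)X(n,t+1).
\end{equation}
Direct calculation gives $X(n,1)=-e^{i\phi\sigma_n^x/2}\sigma^y_n$ and
$X(n,-1)=-\sigma^x_{n-1}\sigma^x_{n+1}e^{-i\phi\sigma^x_n/2}\sigma^y_n$. Hence
$X(n,t)$, $X(n,t+1)$ and $Y(n,t)$ are three orthogonal Pauli components of spin
$n$ at time $t$, and
\begin{equation}
X(n,t+1)=X(n-1,t)\,X(n+1,t)\,e^{i\phi X(n,t)}\,X(n,t-1).\label{eom}
\end{equation}
The same equations define the evolution of the infinite chain. There, induction
on Eq.~(\ref{eom}) shows that for $t\ge2$
\begin{equation}
X(n,t)=X(n-t+1,1)\otimes W\otimes X(n+t-1,1),\label{ends}
\end{equation}
with $W$ acting on the sites in between. Consequently
\begin{equation}
X(n,t)\text{ and }X(n',t')\quad
\begin{cases}\text{commute}&\text{if }|t-t'|\le|n-n'|,\\
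\text{anticommute}&\text{if }|t-t'|=|n-n'|+1.\end{cases}\label{comm}
\end{equation}
Equations (\ref{eom}) and (\ref{comm}) are preserved by $n\to-n$, and by
$t\to-t$ together with $\phi\to-\phi$. We write $\oi$ for the infinite
temperature state, that is, the normalized trace.

A uniform product state is solvable in the sense of Ref.~\cite{BKP19} when
$m=\langle X(n,1)\rangle$ is $0$ or $\pm1$. The vacuum has $m=-\cot\theta$, so
it is not solvable at any generic tilt.

\section{Entanglement in the integrable case}

The transverse field corresponds to $\phi=0$. Take $L$ even, and take the
product state with $X(n,0)=1$ for even $n$ and $X(n,1)=1$ for odd $n$. At
$\phi=0$, Eq.~(\ref{eom}) involves only one sublattice of space-time, so
$X(n,t)=1$ in this state whenever $n+t$ is even. Every spin is then pure at
every time, and $Q=0$ forever.

Equation (\ref{eom}) at $\phi=0$ also gives
$X(n-1,t)X(n,t+1)=X(n,t-1)X(n+1,t)$. A two-spin correlation of the initial state
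therefore travels without decay, and a typical uniform product state does not
relax to $\oi$. Both theorems below are thus false at the integrable point.

\section{Entanglement in the nonintegrable case}

From now on the tilt is generic. Let
$\overline Q_T(\psi)=T^{-1}\sum_{t=0}^{T-1}Q(U^t\psi)$.

\stm{Theorem 1} {\it For every $\epsilon>0$ there is an $N$ such that
$\overline Q_T(\psi)\ge1-\epsilon$ for all $L,T\ge N$ and all pure states
$\psi$. In particular, every eigenstate of $U$ has $Q\ge1-\epsilon$ when
$L\ge N$.}

\stm{Corollary 1} {\it For every $\epsilon>0$, the same conclusion holds, with a
common $N$, for all $(J,B,\theta)$ in an open neighbourhood of the given
self-dual point.}

\stm{Theorem 2} {\it Let $\rho_{n,\ell}(t)$ be the state at time $t$ of the
$\ell$ consecutive spins starting at $n$. For every $\ell$ and $\epsilon>0$
there is an $N$ such that, for $T\ge N$, $L\ge4T$ and every pure product initial
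state,}
\begin{equation}
\frac1{LT}\sum_{n=1}^L\sum_{t=0}^{T-1}
\big\|\rho_{n,\ell}(t)-2^{-\ell}I\big\|_1\le\epsilon .
\end{equation}

In particular, the block entropies are close to $\ell\log2$ outside a vanishing
fraction of the points $(n,t)$.

\stm{Corollary 2} {\it Start from any uniform pure product state, such as the
vacuum, and let $T\to\infty$ with $L\ge4T$. The fraction of times $t<T$ at which
some pair of spins has nonzero concurrence tends to $0$. The time averaged
residual tangle tends to $1$.}

\medskip
The idea is as follows. Each light ray carries a spin chain with two reflection
symmetries, one for each neighbouring ray. Order on one ray becomes string order
on the next. If that ray keeps both symmetries, string order forces its
magnetization to have bounded fluctuations. We show that this is too restrictive
to allow any polarization of single spins.

\subsection{Spin chains along light rays}

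On the infinite chain, let $s_j(n)=X(n,n+j)$ be the spins on ray $j$. By
Eq.~(\ref{comm}), spins on one ray commute, and $s_{j-1}(n')$ anticommutes with
$s_j(n)$ if $n\ge n'$ and commutes with it otherwise. For fixed $j$, the
operators
\begin{equation}
Z_n=s_j(n),\qquad \mu_n^\gamma=e^{i\gamma Z_n}s_{j-1}(n)s_{j-1}(n+1)
\end{equation}
are therefore the Pauli operators of a new spin chain, whose algebra we call
$\cP_j$. The component $\mu_n^\gamma$ lies in the plane orthogonal to $Z_n$, at
angle $\gamma$. Equation (\ref{eom}) becomes
\begin{equation}
\mu^\phi_n=s_{j+1}(n-1)s_{j+1}(n).\label{kw}
\end{equation}

Let $\beta_\gamma$ be conjugation by $\prod_n\mu_n^\gamma$. It sends
$Z_n\to-Z_n$ and $\mu_n^{\gamma'}\to\mu_n^{2\gamma-\gamma'}$. By Eq.~(\ref{kw}),
the $\beta_\phi$-even part of $\cP_j$ and the $\beta_0$-even part of $\cP_{j+1}$
are the same algebra $\cE_j$. It is generated by the products of neighbouring
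spins on ray $j$ and on ray $j+1$. This is Kramers--Wannier duality. An odd
local element of $\cP_j$ or $\cP_{j+1}$ has the form $Es_j(0)$ or $Es_{j+1}(0)$
respectively, with $E\in\cE_j$ local.

The product $\beta_\phi\beta_0$ is conjugation by $\exp(i\phi\sum_nZ_n)$. Since
$\phi/\pi$ is irrational, \emph{a state or local operator invariant under both
$\beta_0$ and $\beta_\phi$ is invariant under all rotations about $Z$.}

Finally, define $\Phi:\cP_j\to\cP_{j+1}$ and $\tilde\Phi:\cP_j\to\cP_{j-1}$ by
\begin{equation}
\Phi O=\tfrac12(O+\beta_\phi O),\qquad \tilde\Phi O=\tfrac12(O+\beta_0O).
\end{equation}
These are many-site forms of the light-cone channels of dual-unitary circuits
\cite{BKPcorr,Review}.

\subsection{Two algebraic lemmas}

Let $\fB$ be a von Neumann algebra with a faithful normal finite trace $\tr$.
Let $G,G'$ be self-adjoint operators with integer spectrum whose spectral
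projections lie in $\fB$. Call the pair \emph{irreducible} in $\fB$ if every
element of $\fB$ commuting with both is central.

Let $\Sigma_c(G)$ be the largest central projection such that, for every central
projection $z$ below it, the distribution of $G$ under $\tr(z\,\cdot)$ is
symmetric about $c$. No nonzero finite measure is symmetric about both $0$ and
$1$, so
\begin{equation}
\Sigma_0(G)\,\Sigma_1(G)=0.\label{excl}
\end{equation}
Write $\Sigma=\Sigma_0(G)$ and $\Sigma'=\Sigma_0(G')$. We denote by $\MM$ the
algebra of one extra spin, with Pauli operators $Z,\mu^\gamma$.

\stm{Lemma 1} {\it Let $(G,G')$ be irreducible, and let $(\gamma'-\gamma)/\pi$
be irrational. Put $e=1-\Sigma\Sigma'$ if $G$ and $G'$ both have trivial kernel,
and $e=(1-\Sigma)(1-\Sigma')$ otherwise. Let $y\in\fB\otimes\MM$ commute with
$G\mu^\gamma$ and $G'\mu^{\gamma'}$.

(a) The coefficient of $Z$ in $y$ is supported under $\Sigma\Sigma'$.

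(b) The element $ey$ is central.

(c) Add $k$ spins, and set $G_0=G$, $G_0'=G'$, $G_i=1+\mu_i^\gamma G_{i-1}$ and
$G'_i=1+\mu_i^{\gamma'}G'_{i-1}$. Then $(G_k,G'_k)$ is irreducible in
$e\fB\otimes\MM^{\otimes k}$.}

\pf{Proof} Commutation with $G$ is understood through the bounded operator
$\arctan G$. We use one observation repeatedly. If a Hermitian $x$ anticommutes
with $G$, any central projection $z$ under the support of $x$ lies under
$\Sigma$, because conjugation by $z\,\mathrm{sgn}\,x$ reverses $zG$.

We may take $y$ Hermitian. Write
$y=y_0+p\,\mu^\gamma+q\,\mu^{\gamma+\pi/2}+y_3Z$. Commutation with $G\mu^\gamma$
says that $y_0,p$ commute with $G$ and that $q,y_3$ anticommute with it. The
same holds for $G'$, with $p,q$ replaced by the Hermitian $p',q'$ defined by
\begin{equation}
p'+iq'=e^{-i\delta}(p+iq),\qquad \delta=\gamma'-\gamma .
\end{equation}
Now $p^2+q^2=p'^2+q'^2$ and $[p,q]=[p',q']$. Hence $y_0$ and $p^2+q^2$ are
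central. The operators $y_3$ and $i[p,q]$ anticommute with both $G$ and $G'$.
Their squares are central, so their supports are central and lie under
$\Sigma\Sigma'$. This proves (a).

Restrict to the central projection
$z_0=(1-\Sigma\Sigma')\,\mathrm{supp}(p^2+q^2)$. There $p$ and $q$ commute, so
$p+iq=(p^2+q^2)^{1/2}e^{i\chi}$ for an angle operator $\chi$. For bounded Borel
functions $f$ on the circle,
\begin{equation}
Gf(\chi)=f(-\chi)G,\qquad G'f(\chi)=f(2\delta-\chi)G'.
\end{equation}
The set $2\delta\mathbb Z+\pi\mathbb Z$ is invariant under both reflections, so
its spectral projection $\Pi$ is central. On $z_0-\Pi$ the operator
$q\propto\sin\chi$ has full support, so $z_0-\Pi\le\Sigma$. On $\Pi$ the
operator $q'\propto\sin(\chi-\delta)$ has full support, because no odd multiple
of $\delta$ lies in $\pi\mathbb Z$. So $\Pi\le\Sigma'$, and
$z_0(1-\Sigma)(1-\Sigma')=0$.

If both kernels are trivial, the unitary $\mathrm{sgn}\,G\;\mathrm{sgn}\,G'$
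shifts $\chi$ by $2\delta$. An eigenvalue of $\chi$ would then give infinitely
many orthogonal projections of equal nonzero trace. So $\chi$ has no eigenvalue,
$q$ and $q'$ have full support on $z_0$, and $z_0\le\Sigma\Sigma'$. This forces
$z_0=0$. In either case $ep=eq=ey_3=0$, which proves (b).

Part (b) is the case $k=1$ of (c). In $e\fB\otimes\MM$ with the product trace,
$G_1$ and $G_1'$ are symmetric about $1$ on every central projection. By
Eq.~(\ref{excl}) their projections $\Sigma_0$ vanish. So (b) applies again, with
$e$ equal to the identity, and (c) follows by induction.\done

\stm{Lemma 2} {\it If $O\in\cP_j$ is local and traceless, then $\|\Phi^kO\|\to0$
and $\|\tilde\Phi^kO\|\to0$ as $k\to\infty$.}

\pf{Proof} Let $O$ act on sites $1,\dots,N$. By Eq.~(\ref{kw}), $\Phi O$ acts on
sites $0,\dots,N$ of $\cP_{j+1}$ and commutes with $Z_0$ and $Z_N$ there. It
follows that $\Phi^2O$ acts on sites $0,\dots,N-1$ of $\cP_{j+2}$. After a
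translation, $\Phi^2$ is thus a Hilbert--Schmidt contraction of the traceless
operators on $N$ spins. It suffices to exclude an eigenvalue of modulus one.

For a corresponding eigenvector $O$, neither projection lowers the norm. So
$\Phi O=O$, and $O$ is $\beta_\phi$-even in both $\cP_j$ and $\cP_{j+1}$. It is
also $\beta_0$-even in both, being in the range of $\Phi$. It is therefore
rotation invariant in both chains. In particular it commutes with
\begin{equation}
s_{j+1}(0)\sum_{n=0}^Ns_{j+1}(n)
=1+\mu_1^\phi\big(1+\mu_2^\phi(1+\dots(1+\mu_N^\phi))\big),
\end{equation}
and, after a rotation in $\cP_j$, with the same expression at angle $0$. Lemma
1(c), with $\fB=\mathbb C$ and $G=G'=1$, makes $O$ a multiple of the identity.
Hence $O=0$. The symmetry $(n,t,\phi)\to(-n,-t,-\phi)$ gives the claim for
$\tilde\Phi$.\done

\subsection{Confined angles}

Consider a spin chain tensored with a separable commutative $C^*$-algebra $\cC$,
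which will keep track of position and time. Let $D$ be an automorphism that
shifts the spins by two sites and preserves $\cC$. An extremal $D$-invariant
state is called \emph{ergodic}.

We use two standard facts about systems in which $\|[A,D^kA']\|\to0$
(Ref.~\cite{BR}, Sec.~4.3). Every invariant state is the mean of a unique
probability measure on ergodic states. An invariant state is ergodic if and only
if the variance of $N^{-1}\sum_{k=1}^ND^kA$ tends to zero for every Hermitian
$A$. In particular, ergodicity passes to invariant subalgebras.

Say that a series of integers has \emph{centre} $g\in\mathbb Z$ if the empirical
distribution of its partial sums converges to a probability distribution
symmetric about $g$. For a sequence of signs $(\mu_n)$, let $G_n$ and $\hat G_n$
be the centres, when they exist, of
\begin{equation}
1+\mu_{n-1}+\mu_{n-1}\mu_{n-2}+\cdots\qquad\text{and}\qquad
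1+\mu_n+\mu_n\mu_{n+1}+\cdots .\label{series}
\end{equation}
They satisfy
\begin{equation}
G_{n+1}=1+\mu_nG_n,\qquad \hat G_n=1+\mu_n\hat G_{n+1}.\label{rec}
\end{equation}
Let $\cK$ be the shift invariant Borel set of sequences for which all these
centres exist and $G_n+\hat G_n=1$.

In an ergodic state, the outcomes of the commuting observables $\mu_n^\gamma$
lie in $\cK$ with probability $0$ or $1$. In the second case we call the angle
$\gamma$ \emph{confined}. The parity of $G_0$ is then almost surely constant,
since $G_2\equiv G_0\pmod 2$, and we call it the \emph{index} of $\gamma$.

\stm{Proposition 1} {\it Let $\gamma$ and $\gamma'$ be confined in an ergodic
state $\rho$, with $(\gamma'-\gamma)/\pi$ irrational. Then their indices differ,
and $\rho(fZ_n)=0$ for all $n$ and all $f\in\cC$.}

\pf{Proof} Work in the GNS representation of $\rho$, with cyclic vector
$\Omega$. The existence and parity of a centre are unaffected by changing
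finitely many signs. The spectral projection onto sequences whose centres exist
with the almost sure parity therefore commutes with all local operators. It
fixes $\Omega$, so it is the identity.

Thus the centres are self-adjoint operators of definite parity, and
Eq.~(\ref{rec}) holds between operators. We write $G_n,\hat G_n$ for angle
$\gamma$ and $G'_n,\hat G'_n$ for $\gamma'$. Bounded functions of $G_n,G_n'$ lie
in the von Neumann algebra $\mathfrak M_n$ of the sites below $n$. Those of
$\hat G_n,\hat G'_n$ commute with $\mathfrak M_n$. Confinement gives
\begin{equation}
g(G_n)\Omega=g(1-\hat G_n)\Omega\label{mirror}
\end{equation}
for bounded $g$, and likewise for $G_n'$. Hence
\begin{equation}
\rho(x\,g(G_n))=\rho(g(G_n)\,x)\qquad(x\in\mathfrak M_n),\label{cent}
\end{equation}
and likewise for $G'_n$. So $\rho$ is a trace on the von Neumann algebra
generated by $G_n,G'_n$. Let $\fB$ be this algebra cut down to the support of
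the trace. The pair is irreducible in $\fB$. Define $\Sigma,\Sigma',e$ for it as
in Lemma 1.

We claim that $e=0$. Adjoin the sites $n,\dots,n+k-1$ to $e\fB$, and let $\tr$
be the product of $\rho$ and the normalized trace on these sites. Averaging over
Pauli conjugations shows that $\rho\le4^k\tr$, so $\rho$ has a bounded density
with respect to $\tr$. By Eq.~(\ref{cent}) at $n+k$, this density commutes with
$G_{n+k}$ and $G'_{n+k}$. By Lemma 1(c) it is central, so $\rho=\tr$ on this
algebra. Conditioned on $e$, the signs $\mu_n,\dots,\mu_{n+k-1}$ are therefore
fair and independent of each other and of $G_n$. Equation (\ref{rec}) gives
\begin{equation}
|G_{n+k}|=|G_n+\mu_n+\mu_n\mu_{n+1}+\dots+\mu_n\cdots\mu_{n+k-1}|,
\end{equation}
which is the modulus of a simple random walk. It exceeds any fixed bound with
probability tending to one. But the distribution of $G_{n+k}$ under $\rho$
depends only on the parity of $k$. Hence $\rho(e)=0$, and $e=0$. We have shown
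that
\begin{equation}
(1-\Sigma)(1-\Sigma')=0,\qquad\text{and}\qquad
\Sigma\Sigma'=1\ \text{ if $G_n$ and $G_n'$ are both odd}.\label{left}
\end{equation}

The same argument applies to $\hat G_n,\hat G'_n$, adjoining sites to the left.
By Eq.~(\ref{mirror}), a word in functions of $G_n,G'_n$ acts on $\Omega$ as the
reversed word in $1-\hat G_n,1-\hat G'_n$. This gives a trace preserving
anti-isomorphism of the two algebras. It turns the first relation of
Eq.~(\ref{left}) for the hatted pair into
$(1-\Sigma_1(G_n))(1-\Sigma_1(G'_n))=0$. With Eq.~(\ref{excl}) we obtain
\begin{equation}
\Sigma\Sigma'=0\qquad\text{for every } n.
\end{equation}
If the indices were equal, $G_n$ and $G_n'$ would both be odd for some $n$,
contradicting Eq.~(\ref{left}).

Finally, let $0\le f\le1$. Since $f$ is central, $\rho(f\,\cdot)$ also satisfies
Eq.~(\ref{cent}), and it is bounded by $\rho$. Its density on $\fB\otimes\MM$,
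with the extra spin at site $n$, commutes with $G_n\mu_n^\gamma$ and
$G'_n\mu_n^{\gamma'}$. By Lemma 1(a) the density has no $Z_n$ component, so
$\rho(fZ_n)=0$.\done

Two consequences will be used. A rotation invariant ergodic state has no
confined angle, since all angles would then be confined with the same index.
Also, the three angles $0,\phi,-\phi$ cannot all be confined, since there are
only two indices.

\subsection{Stationary states and the $Q$ measure}

Take any sequence of rings, initial states and averaging times with
$L,T\to\infty$. For each site $n$ and time $t<T$, centre the state $U^t\psi$ at
$n$, keep the sites at distance less than $L/2$, and extend by $\oi$ to the
infinite chain. The uniform distribution of $(n,t)$ then defines a probability
measure on the compact metrizable space of states $\omega$ of the infinite
chain. Along a subsequence these measures converge weakly to a measure
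$\lambda$, which is invariant under space and time translations.

Let $\cC$ be the continuous functions on this state space, and put
\begin{equation}
\tw(fO)=\int f(\omega)\,\omega(O)\,d\lambda(\omega).
\end{equation}
This state is invariant when translations act on both $f$ and $O$. Include $\cC$
in every $\cP_j$ and $\cE_j$, and let $D$ be the translation
$(n,t)\to(n+2,t+2)$.

Decompose $\tw$ on $\cP_j$ into ergodic states $\rho_j$. The restrictions of
$\rho_j$ and $\rho_{j+1}$ to $\cE_j$ both give ergodic decompositions of $\tw$
on $\cE_j$, so they have the same distribution. Couple them so that these
restrictions agree, independently given the common restriction. This defines a
Markov chain $(\rho_j)_{j\in\mathbb Z}$ of ergodic states with
\begin{equation}
\rho_j=\rho_{j+1}\quad\text{on }\cE_j .
\end{equation}
It is stationary when the chains $\cP_j$ are identified by time translation.
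Consider the events
\begin{itemize}
\item[$\ea_j$:] $\rho_j$ is not invariant under $\beta_0$;
\item[$\eb_j$:] $\rho_j$ is not invariant under $\beta_\phi$;
\item[$\ec_j$:] the sequence $s_j(n-1)s_j(n)$ lies in $\cK$ almost surely under
$\rho_j$.
\end{itemize}
The event $\ec_j$ says that $\phi$ is confined in $\rho_{j-1}$, or equivalently
that $0$ is confined in $\rho_{j+1}$.

\stm{Lemma 3} {\it (i) The events $\eb_j$ and $\ea_{j+1}$ exclude each other.

(ii) If neither $\ea_j$ nor $\eb_j$ holds, but $\eb_{j-1}$ or $\ea_{j+1}$ does,
then $\ec_j$ holds.

(iii) The event $\ec_j$ implies both $\ea_{j-1}$ and $\eb_{j+1}$.}

\medskip
Part (i) is the familiar exclusion of order and disorder \cite{KC,Levin}. The
last step of (ii) is a standard argument on bounded fluctuations
\cite{Schmidt,AGL}. We give both proofs.

\pf{Proof} (i) Suppose that $A\in\cP_j$ and $A'\in\cP_{j+1}$ are local,
Hermitian and odd, with nonzero expectation values $a$ and $a'$. Take four long
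disjoint stretches, well separated and numbered from left to right. Average the
$D$-translates of $A$ over the first and third, and those of $A'$ over the
second and fourth. The products $A_1A_3$ and $A'_2A'_4$ lie in $\cE_j$. They
anticommute, since the pairs $(1,2)$, $(1,4)$ and $(3,4)$ anticommute and
$(3,2)$ commutes. By ergodicity they have means tending to $a^2$ and $a'^2$, and
variances tending to zero. Their anticommutator therefore has mean tending to
$2a^2a'^2\ne0$, a contradiction.

(ii) Suppose $\ea_{j+1}$ holds; the other case is symmetric. Choose a local
Hermitian $A=Es_{j+1}(0)$ with $a=\rho_{j+1}(A)\ne0$. For large $k$,
\begin{equation}
W_k=A\,D^k(A)=E\,D^k(E)\,\mu_1^\phi\cdots\mu_{2k}^\phi\in\cE_j ,
\end{equation}
and the Ces\`aro mean of $\rho_j(W_k)=\rho_{j+1}(W_k)$ tends to $a^2$. Let $E$
act on the sites $[-r,r]$ of $\cP_j$, and put $S=\sum_{n=-r}^{2k+r}Z_n$. The
operator $W_k$ reverses all but at most $4r+2$ of these spins. It can thus
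connect an eigenspace of $S$ to itself only if $|S|\le4r+2$. Since $\rho_j$ is
rotation invariant,
\begin{equation}
|\rho_j(W_k)|\le\|A\|^2\,\mathrm{Prob}(|S|\le4r+2)
\le\|A\|^2\,\mathrm{Prob}(|Z_0+\dots+Z_{2k-1}|\le6r+3).\label{tight}
\end{equation}

The outcomes $z=(z_n)$ of the $Z_n$ form a $D$-ergodic process, symmetric under
$z\to-z$. The map $(z,h)\mapsto(Dz,h+z_0+z_1)$, with $h\in2\mathbb Z$, preserves
the product of their law and counting measure. By the mean ergodic theorem, the
averages along this map of the indicator of $h=0$ converge in $L^2$ to an
invariant function $F\ge0$. By Eq.~(\ref{tight}), $F\ne0$. The sum
$\sum_hF(z,h)^2$ is $D$-invariant, hence a finite positive constant.

Let $H(z)$ be the largest $h$ that maximizes $F(z,h)$. Then
$H(Dz)=H(z)+z_0+z_1$. Define the integers
\begin{equation}
H_0=\tfrac12\big(H(z)-H(-z)\big),\qquad H_{n+1}=H_n+z_n .
\end{equation}
The sequence $(H_n)$ is stationary and ergodic under $D$, and each $H_n$ has a
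symmetric distribution. For $\mu_n=z_{n-1}z_n$, the $k$-th partial sums of the
two series (\ref{series}) are
\begin{equation}
z_{n-1}H_n-z_{n-1}H_{n-k}\qquad\text{and}\qquad
1-z_{n-1}H_n+z_{n-1}H_{n-1+k}.
\end{equation}
By Birkhoff's theorem their centres are $z_{n-1}H_n$ and $1-z_{n-1}H_n$. This is
$\ec_j$.

(iii) If $\rho_{j-1}$ were $\beta_0$-invariant, $\phi$ and $-\phi$ would be
confined in it with equal indices. If $\rho_{j+1}$ were $\beta_\phi$-invariant,
the same would be true of $0$ and $2\phi$. Both contradict Proposition 1.\done

\stm{Proposition 2} {\it Almost surely one of the following holds.

(T) For all $j$, all $f\in\cC$ and all spin operators $O\in\cP_j$, we have
$\rho_j(fO)=\rho_j(f)\,\oi(O)$.

(F) For all $j$ of one parity, $\rho_j$ is invariant under $\beta_0$ and
$\beta_\phi$. For all $j$ of the other parity, both $0$ and $\phi$ are confined
in $\rho_j$.}

\pf{Proof} Suppose $\eb_{j-1}$ and $\eb_j$ hold. By (i), $\ea_j$ and $\ea_{j+1}$
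fail. If $\eb_{j+1}$ failed, (ii) would give $\ec_{j+1}$ and (iii) would give
$\ea_j$. So $\eb_{j+1}$ holds. The events $\eb_{j-1}\cap\eb_j$ thus increase
with $j$. They have equal probabilities, so they coincide almost surely, and on
them no $\ea_i$ holds. In the same way, two consecutive $\ea$'s imply that no
$\eb_i$ holds.

If no $\eb_i$ holds, then $\rho_j(fO)=\rho_{j+k}(f\,\Phi^kO)$ for all $k$, and
Lemma 2 gives (T). If no $\ea_i$ holds, use $\tilde\Phi$ instead.

In the remaining case some $\eb_j$ holds, and neither $\ea$ nor $\eb$ holds
twice in a row. Given $\eb_j$, both $\ea_{j+1}$ and $\eb_{j+1}$ fail, so we get
$\ec_{j+1}$, $\ea_j$ and $\eb_{j+2}$. Given $\ea_j$, both $\ea_{j-1}$ and
$\eb_{j-1}$ fail, so we get $\ec_{j-1}$, $\eb_j$ and $\ea_{j-2}$. Induction in
both directions gives (F).\done

\pf{Proof of Theorem 1} Suppose the theorem fails along some sequence, and
construct $\lambda$ from it. We have $\rho_0(fZ_0)=0$ almost surely. In case (T)
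this is immediate. In case (F) it follows from $\beta_0$-invariance or from
Proposition 1, according to the parity. Taking $f(\omega)=\omega(X(0,0))$ gives
\begin{equation}
\int\omega(X(0,0))^2\,d\lambda=0 .
\end{equation}
By invariance the same holds for $X(0,1)$.

The operators $Y(n,n)=is_0(n)s_1(n)$ anticommute pairwise, so
$\sum_n\omega(Y(n,n))^2\le1$ in any state. Invariance of $\lambda$ then gives
$\int\omega(Y(0,0))^2d\lambda=0$. Along the subsequence, $1-\overline Q_T$
converges to the sum of these three integrals. This is a contradiction.\done

\pf{Proof of Corollary 1} Take $N$ from Theorem 1 for $\epsilon/3$. The
operators $U^{-t}\sigma^a_nU^t$ with $t<N$ depend continuously on
$(J,B,\theta)$, uniformly in $n$ and $L$. So in a neighbourhood
$\overline Q_N(\psi)\ge1-2\epsilon/3$ for every $\psi$ and $L\ge N$. Because
$\psi$ is arbitrary, this bound applies to each successive block of $N$ kicks.
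The last incomplete block lowers $\overline Q_T$ by at most $N/T$.\done

\subsection{Product initial states}

We now construct $\lambda$ from product states with $L\ge4T$, and prove Theorem
2 by showing that $\lambda$ is concentrated on $\oi$. For large $T$ the
operators used below do not wrap around the ring, so the relations of the
infinite chain apply.

\pf{Step 1: markers} Call $X(n,t)$ and $Y(n,t)$ \emph{markers} of ray $j$ if
$t\in\{0,1,2\}$ and $t-n=j-1$. A marker $V$ acts on the initial sites
$[1-j,5-j]$. By Eq.~(\ref{comm}), $VOV=\beta_0O$ for all $O\in\cP_j$ located
later on the ray. We claim there is a $c>0$ such that, for every pure product
state and every $j$, one of the rays $j,j+2,j+4$ has a marker with
$|\langle V\rangle|\ge c$.

By translation take $j=-1$, and consider the markers at $(0,0)$, $(\pm2,0)$,
$(\pm1,1)$ and $(0,2)$. They involve five spins, so by compactness it suffices
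to show that their means cannot all vanish. Suppose they do. The markers at
$t=0$ make $\psi$ an eigenvector of $X(0,1)$ and $X(\pm2,1)$. By
Eq.~(\ref{eom}), the spins $\pm1$ are then still pure at $t=1$. Their markers
make $\psi$ an eigenvector of $X(\pm1,2)$. Now
\begin{equation}
Y(0,2)=X(-1,2)X(1,2)\,\big[\,i\cos\phi\,X(0,2)X(0,1)-\sin\phi\,X(0,1)\,\big].
\end{equation}
The first term has zero mean, since $X(0,2)$ anticommutes with $X(0,1)$. Hence
$|\langle Y(0,2)\rangle|=\sin\phi\ne0$, which proves the claim.

\pf{Step 2: case (F) has probability zero} Let $w$ be the probability that
$\phi$ is confined in $\rho_j$. It is half the probability of (F). By
Proposition 2 and the consequences of Proposition 1, almost surely $0$ and
$\phi$ are confined together or not at all, and $-\phi$ is never confined.

Choose a cylinder set that differs from $\cK$ with probability at most $\eta^2$,
for each of the sequences $(\mu_n^\phi)$, $(\mu_{n-1}^0)$ and $(\mu_n^{-\phi})$
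under $\tw$. Let $O_j$ be the projector onto this cylinder for the sequence
$s_j(n-1)s_j(n)$. In $\cP_j$ the three sequences give $O_{j+1}$, $O_{j-1}$ and
$\beta_0O_{j+1}$. Therefore
\begin{equation}
\tw(O_j)\ge w-\eta^2,\qquad \tw\big((O_{j+1}-O_{j-1})^2\big)\le4\eta^2,\qquad
\tw(\beta_0O_{j+1})\le\eta^2 .
\end{equation}

Translate these operators to late times, and let $V$ be the marker from Step 1,
on ray $i\in\{j,j+2,j+4\}$. The operator $O_{j-5}$ acts on initial sites
$\ge6-j$, so it is uncorrelated with $V$. Using $VO_{i+1}=(\beta_0O_{i+1})V$, we
get
\begin{equation}
c\,\langle O_{j-5}\rangle\le|\langle VO_{j-5}\rangle|
\le\sum_{i=j,j+2,j+4}\Big(\|(O_{j-5}-O_{i+1})\psi\|+\|(\beta_0O_{i+1})\psi\|\Big).
\end{equation}
Average over position and time, and apply the Cauchy--Schwarz inequality. The
differences span three, four and five steps of two rays, so in the limit
$c(w-\eta^2)\le27\eta$. Since $\eta$ is arbitrary, $w=0$. Thus (T) holds almost
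surely, and $\lambda$-almost every $\omega$ agrees with $\oi$ on the spin
operators of every $\cP_j$.

\pf{Step 3: from rays to all local operators} Let $\cS[i,j]$ be the polynomials
in the spins on rays $i$ to $j$. For $O\in\cS[i,j]$ put
\begin{equation}
R_jO=\tfrac12\big(O+s_{j-1}(n_0)\,O\,s_{j-1}(n_0)\big),
\end{equation}
with $n_0$ sufficiently negative. By Eq.~(\ref{comm}), this deletes the words
with an odd number of spins from ray $j$ and fixes the others. It preserves
$\oi$, equals $\tilde\Phi$ on $\cP_j$, and satisfies $O\le2R_jO$ for $O\ge0$.

In an even word, write each $s_j(n)$ as $s_j(n_0)$ times an element of
$\cP_{j-1}$. The factors $s_j(n_0)$ commute with all the letters and cancel. So
$R_j$ maps $\cS[i,j]$ into $\cS[i,j-1]$ if $i\le j-2$, and into $\cP_{j-1}$ if
$i=j-1$. Hence $R_1\cdots R_k$ maps $\cS[0,k]$ into $\cP_0$, and Step 2 gives
\begin{equation}
\omega\le2^k\oi\quad\text{on }\cS[0,k]\label{dom}
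\end{equation}
for almost every $\omega$.

Let $O$ be local, Hermitian and traceless. After a translation, $O\in\cS[0,k]$
for some $k$. Its translate $O'$ by $(-l,l)$ lies in $\cS[2l,2l+k]$, and for
$2l>k$
\begin{equation}
\oi(OO')=\oi\big(O\,\tilde\Phi^{2l-k}R_{2l+1}\cdots R_{2l+k}O'\big).
\end{equation}
Here $R_{2l+1}\cdots R_{2l+k}O'$ is a translate of a fixed traceless element of
$\cP_0$, so the right side tends to zero by Lemma 2. By the reflection $n\to-n$,
the translates $O^{(l)}$ by $(l,l)$ also satisfy $\oi(OO^{(l)})\to0$.

These translates stay in $\cS[0,k]$. With $c_l=\omega(O^{(l)})$, the
Cauchy--Schwarz inequality and Eq.~(\ref{dom}) give
\begin{equation}
\Big(\frac1N\sum_{l=1}^Nc_l^2\Big)^2
=\Big[\omega\Big(\frac1N\sum_{l=1}^Nc_lO^{(l)}\Big)\Big]^2
\le\frac{2^k\|O\|^2}{N^2}\sum_{l,l'=1}^N|\oi(O^{(l)}O^{(l')})|\longrightarrow0 .
\end{equation}
Invariance of $\lambda$ now gives $\int\omega(O)^2d\lambda=0$. So every limit
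$\lambda$ is concentrated on $\oi$, and Theorem 2 follows by compactness.\done

\subsection{Two-body entanglement}

\pf{Proof of Corollary 2} A state of two qubits with purity at most $1/3$ is
separable \cite{ZHSL}. For nearest neighbours the claim therefore follows from
Theorem 2 and translation invariance.

Now take $2\le n'-n\le L/2$ and $2\le t<T$. Divide the unit Pauli components of
spin $n$ into two classes: the combinations of $X(n,t+1)$ and $Y(n,t)$, and the
single operator $X(n,t)$. Do the same for spin $n'$. By Eqs.~(\ref{ends}) and
(\ref{comm}), the product of one component of each spin has the form
\begin{equation}
X(v,1)\otimes W\otimes X(u,1),
\end{equation}
where $\|W\|=1$ and $W$ anticommutes with $X(v+1,1)$ and $X(u-1,1)$. Here $v$ is
$n-t$ or $n-t+1$, and $u$ is $n'+t$ or $n'+t-1$, according to the classes.

Expand the initial state in the joint eigenspaces of $X(v+1,1)$ and $X(u-1,1)$.
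Since $W$ reverses both eigenvalues, $|\langle W\rangle|\le1-m^2$. The
correlation is thus at most $m^2(1-m^2)\le1/4$. The $3\times3$ correlation
matrix of the pair consequently splits into four blocks of norm at most $1/4$,
of ranks at most $2,1,1,1$. Its squared entries sum to at most $5/16$, so
\begin{equation}
\mathrm{Tr}\,\rho_{n,n'}^2\le\tfrac14\Big[1+2(1-Q)+\tfrac5{16}\Big].
\end{equation}
This is at most $1/3$ whenever $Q\ge95/96$. By Theorem 1, that holds outside a
vanishing fraction of times. When all concurrences vanish, the residual tangle
equals $Q$.\done

Theorem 2 and Corollary 2 cannot be extended to all initial states. Abbreviate
$x=X(\cdot,t)$, $y=Y(\cdot,t)$ and $z=X(\cdot,t+1)$. For even $L$, put each pair
$(a,b)=(n,n+1)$ with $n$ even in the maximally entangled state defined at $t=0$
by
\begin{equation}
x_az_b=-1,\qquad z_a(\cos\phi\,x_b-\sin\phi\,y_b)=-1 .\label{dimer}
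\end{equation}
By Eq.~(\ref{eom}), at $t=1$ the pairs with odd $n$ satisfy $z_ax_b=-1$ and
$x_a(\cos\phi\,z_b-\sin\phi\,y_b)=-1$. The product of these two relations is
$y_a(\cos\phi\,y_b+\sin\phi\,z_b)=1$. It follows that
$z_b(\cos\phi\,x_a-\sin\phi\,y_a)=-1$, so we recover Eq.~(\ref{dimer}) with $a$
and $b$ exchanged. One kick thus turns the state into its mirror image, and the
motion has period two. Every spin has concurrence $1$ with a neighbour at all
times. In agreement with Theorem 1, $Q=1$.

\section{Summary}

We have proved that the self-dual Ising chain, kicked by a uniform field with a
generic tilt, has asymptotically maximal time averaged $Q$ for every initial
state. The same is true of $Q$ in every eigenstate. The bound survives small
departures from self-duality with an arbitrarily small loss, and it fails
completely at the integrable point. Product states relax locally to infinite
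temperature at almost all times and places. For uniform product states,
including the vacuum, the entanglement is then entirely of the kind that
concurrence does not detect.

The results have definite limits. The proofs use compactness and give no rate of
convergence. They allow a vanishing fraction of exceptional times, and they do
not cover rational $\phi/\pi$. Theorem 2 concerns times short enough that the
light cone does not wrap around the ring. It establishes the saturation value of
the block entropies conjectured in Ref.~\cite{BKP19}, but not their conjectured
rate of growth. A classification of the states that realize case (F) also
remains open.

\end{document}
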